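\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title{On the mapping class groups of $\mathbb P^1$-bundles over simply-connected $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\m}{\mathrm{MCG}}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\p}{\mathbb P}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}

\begin{document}
\maketitle

\begin{abstract}
We determine the mapping class group of the total space of every $S^2$-bundle over a closed simply-connected $4$-manifold with $b_2>0$, including the extension by the Torelli group. It is the semidirect product of an explicit abelian group and an explicit group of automorphisms of the cohomology ring. Over $\p^2$ this gives a closed formula for every value of the Pontrjagin class. We also show that the extension need not split for a general simply-connected $6$-manifold whose cohomology is generated in degree two.
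\end{abstract}

\section{Introduction}

Let $M$ be a closed, oriented, simply-connected smooth $6$-manifold with torsion-free homology. Write $\m(M)=\pi_0\mathrm{Diff}(M)$, and let $A(M)$ be the group of graded ring automorphisms of $H^*(M;\z)$ that fix $w_2(M)$ and $p_1(M)$. A superscript $+$ denotes the orientation preserving subgroup. By the classification of Wall, Jupp and Zhubr \cite{Wa66,Jup73,Zh01} (see also \cite[Theorem 3.1]{HL}), the homomorphism $f\mapsto (f^{-1})^*$ gives an exact sequence
\begin{equation}\label{ext}
1\to I(M)\to \m(M)\to A(M)\to 1,
\end{equation}
whose kernel is the Torelli group. To know $\m(M)$ one has to compute the two outer groups and then solve the extension problem.

For $b_2(M)=1$ the Torelli group was studied by Kreck and Su \cite{KreSu}. Kreck, Su and Zhu \cite{KSZ} proved that \eqref{ext} splits for spin manifolds with the homology of $\p^3$, a class which contains the $S^2$-bundles over $S^4$.

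Hu \cite{Hu} considered the sphere bundle $N_r$ of the rank $3$ vector bundle over $\p^2$ with Pontrjagin number $r\in4\z+\{0,1\}$. That paper finds $A(N_r)$ for all $r$. For odd $r$ it finds the conjugation action and bounds $|I(N_r)|$ within a factor of $32$, and for $r\equiv5\pmod 8$ it computes $I(N_r)$. Recently Hu and Liu \cite{HL} described, for general $M$, the successive quotients of a filtration of the mapping class group $\m(M,D)$ relative to a disk. Their theorem leaves the extension undetermined. For spin $M$ it also leaves undetermined, in general, the kernel of $\m(M,D)\to\m(M)$, which has order at most two.

Here we determine the whole group for all $S^2$-bundles over all simply-connected $4$-manifolds with $b_2>0$. Let $X$ be a closed, oriented, simply-connected smooth $4$-manifold. Put $\Lambda=H^2(X;\z)$, and let $Q$ be the intersection form, of rank $n$ and signature $\sigma$. For an oriented rank $3$ vector bundle $\xi$ over $X$ put $w=w_2(\xi)$, $r=\langle p_1(\xi),[X]\rangle$ and
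$$G_\xi=\{g\in GL(\Lambda)\ |\ gw=w,\text{ and } g^*Q=\epsilon Q,\ \epsilon r=r\text{ for a sign }\epsilon\}.$$
In \S\ref{subsec:lat} we write down lattices $L\subset\cQ$ with an action of $A(M)$, and an element $q_0\in\cQ$. They are given by explicit formulas in the cohomology ring and characteristic classes of $M$.

\begin{thm}\label{main}
Let $M=S(\xi)$ be the total space of an $S^2$-bundle over $X$, where $n\geq1$. Then
\begin{enumerate}
\item The sequence \eqref{ext} splits, and
$$\m(M)\cong(\cQ/L)\rtimes A(M),\qquad \m^+(M)\cong(\cQ/L)\rtimes A^+(M).$$
\item $A(M)\cong A^+(M)\times\z_2$. Apart from the exceptions with $n\le 2$ described in Proposition \ref{A}, $A^+(M)\cong G_\xi$.
\item $I(M)\cong\cQ/L$ is finite for $n\leq3$, and has rank $n(n+1)(n+2)(n-3)/12$ for $n\geq 3$.
\item $\pi_0\mathrm{Homeo}(M)\cong\bigl(\cQ/(L+\z q_0)\bigr)\rtimes A(M)$.
\end{enumerate}
\end{thm}

The case $n=0$ is covered by \cite{KSZ}, so \eqref{ext} splits over every simply-connected base. For $X=\p^2$ the answer takes the following form.

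\begin{thm}\label{P2}
Let $r\in 4\z+\{0,1\}$. Put $A^+_r=\z_2$ for $r\neq-3$, and $A^+_{-3}=S_3$. Then
\begin{enumerate}
\item $\m^+(N_r)\cong I(N_r)\times A_r^+$ and $\m(N_r)\cong (I(N_r)\rtimes\z_2)\times A^+_r$, where $\z_2$ acts by $-1$.
\item For every integer $l$,
\begin{align*}
I(N_{4l})&\cong\z_{\gcd(6,\,l(l-1)/2)}\oplus\z_{\gcd(7,\,l-1)},\\
I(N_{4l+1})&\cong\z_{\gcd(2,\,l)}\oplus\z_{\gcd(6,\,l^2+l)}\oplus\z_{\gcd(28,\,4l+4,\,l^2+l)}.
\end{align*}
\item The same formulas hold for $\pi_0\mathrm{Homeo}(N_r)$ after the last summand in each line of (2) is deleted.
\end{enumerate}
\end{thm}

For odd $l$ the formula for $I(N_{4l+1})$ is Hu's. Theorem \ref{main} applies to the projectivization of any rank $2$ complex bundle over a simply-connected compact complex surface. For example, the generalized Milnor hypersurface $M_k=\{\sum z_i^kz_i'=0\}\subset\p^2\times\p^2$ is $N_{-3k^2}$, and its Torelli group was found in \cite{Hu} for odd $k$. Substituting in Theorem \ref{P2} gives all cases.

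\begin{cor}
For $k\geq1$ we have $\m^+(M_k)\cong\z_6\times\z_d\times A^+_{-3k^2}$. Here $d=\gcd(7,k^2-1)$ for even $k$, and $d=\gcd(28,(k^2-1)/4)$ for odd $k$.
\end{cor}

The computation of the Torelli group uses only the condition
\begin{equation}\tag{$*$}
\text{the ring $H^*(M;\z)$ is generated by $H^2(M;\z)$.}
\end{equation}
One may ask whether $(*)$ also forces \eqref{ext} to split. It does not.

\begin{thm}\label{nonsplit}
If $M$ satisfies $(*)$, the class of \eqref{ext} in $H^2(A(M);I(M))$ has order at most two. There is a spin manifold $M$ satisfying $(*)$, with $b_2(M)=9$, for which some involution in $A^+(M)$ does not lift to an involution in $\m(M)$. For this manifold the order is two.
\end{thm}

The proof is organized as follows. After some preliminaries, we find $A(M)$ in \S\ref{sec:action} by factoring the cubic form. In \S\ref{sec:torelli} we compute $I(M)$ using Kreck's isotopy criterion \cite{Kre18} and the generalized Kreck--Stolz invariant of \cite{KreSu,Hu}. Up to the kernel of order at most two mentioned above, the general description of $I(M)$ given there is a special case of \cite{HL}. We include a proof because we need the version without a fixed disk.

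The splitting, which is the main new point, is constructed in \S\ref{sec:ext}. An element of $G_\xi$ need not be induced by a diffeomorphism of $X$, but it is induced by a $5$-dimensional $h$-cobordism. A sphere bundle over this $h$-cobordism is a product, and so defines a mapping class of $M$. We normalize the bundle using the Brown invariant of the zero surface of a section. A bordism argument then shows that the mapping class depends only on the element of $G_\xi$.

\section{Basic properties of $S^2$-bundles over $4$-manifolds}

Coefficients are integral unless indicated, and we write $H=H^2(M)$. The complex line bundle with first Chern class $x$ is denoted by $\mathcal O(x)$.

Since $\mathrm{Diff}^+(S^2)\simeq SO(3)$, every $S^2$-bundle over $X$ is of the form $M=S(\xi)$. By Dold and Whitney \cite{DW}, $\xi$ is determined by $(w,r)$. Choose a lift $b\in\Lambda$ of $w$. Then $\xi$ is associated to a $U(2)$-bundle $E$ with $c_1(E)=b$ and $p_1(\xi)=b^2-4c_2(E)$, and $M=\p(E)$. In particular $r\equiv Q(b,b)\pmod 4$.

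Let $e$ be the Euler class of the vertical tangent bundle, and let $t$ be the first Chern class of the dual of the tautological line bundle. We omit pull-backs from the notation. The Leray--Hirsch theorem and the isomorphism $TM\oplus\mathbb R\cong TX\oplus\xi$ give
\begin{equation}\label{bundle}
\begin{gathered}
H^*(M)=H^*(X)\oplus tH^*(X),\qquad e=2t+b,\qquad e^2=p_1(\xi),\\
w_2(M)=w_2(X)+w,\qquad p_1(M)=p_1(X)+p_1(\xi).
\end{gathered}
\end{equation}
These formulas hold for the projectivization of a $U(2)$-bundle over any oriented manifold, the last one modulo torsion. In our case they imply the following.

\begin{prop}\label{cubic}
If $n\geq 1$, then $M$ satisfies $(*)$. For $x=a+ke$ with $a\in\Lambda_\q$ and $k\in\q$,
$$\langle x^3,[M]\rangle=2k\bigl(3Q(a,a)+rk^2\bigr),\qquad \langle p_1(M)x,[M]\rangle=2k(3\sigma+r).$$
\end{prop}

From now on $n\geq1$.

\section{The action of $\m(M)$ on cohomology}\label{sec:action}

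Under $(*)$, the relation $w_2xy=x^2y+xy^2$ modulo $2$ shows that the ring determines $w_2$. By Poincar\'e duality, $A(M)$ is therefore the group of those $g\in GL(H)$ which multiply the cubic form and the linear form $p_1$ by the same sign $\deg g$. The element $-1$ is central and has degree $-1$. Hence $A(M)=A^+(M)\times\{\pm1\}$.

\begin{prop}\label{A}
Let $M=S(\xi)$, and let $A_\xi\subset A(M)$ be the stabilizer of $\Lambda$. Then $A_\xi=G_\xi\times\{\pm1\}$, where $(g,\delta)$ acts by $g$ on $\Lambda$ and by $\delta$ on $e$, and $A_\xi^+\cong G_\xi$. Moreover $A(M)=A_\xi$, except in the following cases.
\begin{enumerate}
\item[(a)] $n=1$ and $r=-3\sigma$. Then $A(M)\cong S_3\times\z_2$, and $A_\xi$ has index $3$.
\item[(b)] $n=2$, $\sigma=r=0$ and $w=w_2(X)$. Then $A(M)\cong\z_2\wr S_3$, and $A_\xi$ has index $3$.
\item[(c)] $n=2$, $Q$ is even, $r=0$ and $w\neq0$. Then $M$ is diffeomorphic to $S(\xi')$ for the trivial bundle $\xi'$ over $\p^2\#\overline{\p^2}$, and $A(M)=A_{\xi'}$.
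\end{enumerate}
\end{prop}

\begin{proof}
Let $g\in A(M)$ preserve $\Lambda$. Then $ge=\delta e+a_0$ with $\delta=\pm1$ and $a_0\in\Lambda$. Put $\epsilon=\delta\deg g$. By Proposition \ref{cubic},
$$3Q(ga+ka_0,ga+ka_0)+rk^2=\epsilon\bigl(3Q(a,a)+rk^2\bigr).$$
Thus $a_0=0$, $g^*Q=\epsilon Q$ and $\epsilon r=r$. Such a map preserves $H=\Lambda+\z(e-b)/2$ exactly when $gw=w$. Conversely, every $(g,\delta)\in G_\xi\times\{\pm 1\}$ lies in $A(M)$ and has degree $\epsilon\delta$, since $\epsilon=-1$ forces $\sigma=r=0$. This proves the first assertion.

Suppose that some element of $A(M)$ moves the hyperplane $\Lambda_\q=\{k=0\}$. Then $3\sigma+r=0$, and $3Q(a,a)+rk^2$ has a linear factor, so it has rank at most two. Hence either $n=1$ and $r=-3\sigma$, or $n=2$ and $\sigma=r=0$.

In the first case $M$ has the invariants of the flag manifold $N_{-3}$. The cubic form has three linear factors, so the index of $A_\xi\cong\z_2^2$ is at most $3$. The Weyl group and $-1$ generate a subgroup $S_3\times\z_2$. This gives (a), as in \cite{Hu}.

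In the second case let $u_1,u_2$ be primitive vectors on the two isotropic lines of $\Lambda$. Put $u_3=e/2$ if $w=0$, and $u_3=e$ otherwise. If $w\ne0$, the condition $Q(b,b)\equiv0\pmod4$ allows us to take $b=u_1$, after renumbering. Then $H$ is generated by the primitive vectors $u_1,u_2,u_3$, together with $(u_1+u_2)/2$ if $Q$ is odd, and $(u_1+u_3)/2$ if $w\neq0$.

The cubic form is a multiple of the product of the three coordinates, and $p_1=0$. So $A(M)$ consists of the signed permutations of the $u_i$ that preserve $H$. If neither or both of the extra generators occur, that is, if $w=w_2(X)$, we get all $48$ signed permutations, while $|A_\xi|=16$. If just one occurs, we get $16$ signed permutations. For odd $Q$ and $w=0$ they all preserve $\Lambda$. For even $Q$ and $w\neq 0$, exchanging $u_2$ and $u_3$ identifies the invariants with those of the preceding case, and \cite{Jup73} gives (c).
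\end{proof}

This proves Theorem \ref{main}(2).

\section{Computation of the Torelli group}\label{sec:torelli}

In \S\S\ref{subsec:lat}--\ref{subsec:KS}, $M$ is any closed, oriented, simply-connected $6$-manifold satisfying $(*)$. Its cohomology is then free and concentrated in even degrees.

\subsection{The lattices $\cQ$ and $L$}\label{subsec:lat}

Choose a lift $c\in H$ of $w_2(M)$. Adjoin a variable $p$ of degree $4$ to the symmetric algebra of $H_\q$, and put
$$v=\tfrac12(p+c^2),\qquad V=\Sym^2H\oplus\z v,\qquad K=\ker\bigl(V\to H^4(M)\bigr),$$
where $p\mapsto p_1(M)$. Neither $V$ nor the class of $v$ in $V/2V$ depends on $c$.

The image of $v$ is the spin Pontrjagin class of $TM\oplus\mathcal O(c)$. It reduces modulo $2$ to the Wu class $w_4+w_2^2$, which vanishes on a $6$-manifold. By $(*)$ we can therefore choose $\kappa\in K\cap(v+2\Sym^2H)$. Then $K=K_0\oplus\z\kappa$, where $K_0=K\cap\Sym^2H$.

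Let $\cQ$ be the group of symmetric bilinear forms $q\colon K\times K\to\z$ such that
$$q(\gamma,\gamma)\equiv q(\gamma,\kappa)\pmod2\quad\text{for all }\gamma\in K,\qquad q(\kappa,\kappa)\equiv0\pmod 8.$$
These conditions depend only on $\kappa$ modulo $2K$. Hence $A(M)$ acts on $\cQ$ by
$$(g\cdot q)(\gamma,\gamma')=\deg(g)\,q(g^{-1}\gamma,g^{-1}\gamma'),$$
where $g$ fixes $p$. Let $q_0\in\cQ$ be the form with $q_0(K_0,K)=0$ and $q_0(\kappa,\kappa)=8$.

Let $D\colon H_\q\to\q$ be an even polynomial of degree at most $4$. There is a unique linear form $\phi_D$ on $\Sym^4H_\q\oplus p\,\Sym^2H_\q\oplus\q p^2$ with
\begin{equation}\label{index}
D(y)=\phi_D\Bigl(\frac{y^4}{384}-\frac{py^2}{192}+\frac{p^2}{896}\Bigr).
\end{equation}
Put $q_D(\gamma,\gamma')=\phi_D(\gamma\gamma')$. The odd polynomial
$$\chi(y)=\langle e^{y/2}\hat A(M),[M]\rangle=\tfrac1{48}\langle y^3-p_1(M)y,[M]\rangle$$
is integer-valued on $c+2H$, by the index theorem. Let $\cP$ be the group of those $D$ which are integer-valued on $c+2H$. Let $\cP^+$ be the group of those $D$ for which $D$ or $D+\chi/2$ is integer-valued on $c+2H$. Define
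$$L=\{q_D\ |\ D\in\cP^+\}.$$
Lemma \ref{poly} provides a finite set of generators of $\cP$.

\begin{thm}\label{torelli}
We have $L\subset\cQ$, and there is an isomorphism $I(M)\cong\cQ/L$ which carries conjugation to the above action of $A(M)$.
\end{thm}

\subsection{Kreck's criterion}

An \emph{$H$-manifold} is a compact oriented manifold $W$ with a homomorphism $\rho\colon H\to H^2(W)$ such that $\rho(c)$ reduces to $w_2(W)$. Choosing representing line bundles and a spin structure on $TW\oplus\mathcal O(\rho c)$ makes $W$ a $B$-manifold, where $B\simeq K(H^*,2)\times B\mathrm{Spin}$ is the normal $2$-type of $M$. We obtain a map $\rho\colon V=H^4(B)\to H^4(W)$, which is independent of the choices modulo torsion. The class $\rho(\kappa)$ reduces to the fourth Wu class of $W$.

Let $f\in I(M)$, and let $T_f$ be its mapping torus. By the Wang sequence, $H^i(T_f)\to H^i(M)$ is an isomorphism for $i=2,4$, also modulo $2$, and $H_3(T_f)$ is free. In particular $T_f$ is an $H$-manifold. A \emph{filling} of $f$ is an $8$-dimensional $H$-manifold $W$ of signature zero with boundary $T_f$.

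Let $U(W)$ be the quotient of $H_4(W)$ by the radical of the intersection form. The cokernel of $H_4(W)\to H_4(W,\partial W)$ embeds in $H_3(T_f)$ and so is free. Therefore $U(W)$ is unimodular. For $\gamma\in K$ the class $\rho(\gamma)$ vanishes on $T_f$, so there is a unique $j(\gamma)\in U(W)$ with $j(\gamma)\cdot u=\langle\rho(\gamma),u\rangle$ for all $u$. Put
$$q_W(\gamma,\gamma')=j(\gamma)\cdot j(\gamma').$$
Equivalently, $q_W(\gamma,\gamma')$ is the product of lifts of $\rho(\gamma)$ and $\rho(\gamma')$ to $H^4(W,\partial W;\q)$, evaluated on the fundamental class. The vector $j(\kappa)$ is characteristic, so its square is congruent to the signature modulo $8$. Hence $q_W\in\cQ$.

\begin{thm}[{Kreck \cite[Theorems 5(b) and 6]{Kre18}}]\label{kreck}
The bordism group $\Omega_7(B)$ is zero. If $f\in I(M)$ has a filling with $q_W=0$, then $f=1$.
\end{thm}

Kreck's additional hypotheses hold here because $H^4(B)\to H^4(M)$ and $H_4(M)\to H_4(T_f)$ are onto. Since the signature can be corrected with copies of $\pm\mathbb{HP}^2$, every $f\in I(M)$ has a filling.

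\subsection{The generalized Kreck--Stolz invariant}\label{subsec:KS}

Let $\mathcal R\subset I(M)\times\cQ$ be the set of pairs $(f,q_W)$, where $W$ is a filling of $f$.

\begin{lemma}\label{R}
$\mathcal R$ is a subgroup, and it projects onto $\cQ$.
\end{lemma}

\begin{proof}
If $W$ fills $f$, then $-W$ fills $f^{-1}$. Let $W'$ fill $f'$. Gluing $W$ to $W'$ along copies of $M\times[0,1]$ in their boundaries gives a manifold $W''$ bounded by $T_{ff'}$. It is an $H$-manifold by the Mayer--Vietoris sequence, because $M$ is simply-connected. Since $H_3(M)=0$, the map $H_4(W)\oplus H_4(W')\to H_4(W'')$ is onto. So $U(W'')$ is the orthogonal sum of $U(W)$ and $U(W')$. Thus $W''$ is a filling and $q_{W''}=q_W+q_{W'}$.

Let $\gamma_1,\gamma_2,\dots$ be a basis of $K_0$. The numbers
$$q(\gamma_i,\gamma_k)\ (i<k),\quad \tfrac12\bigl(q(\gamma_i,\kappa)-q(\gamma_i,\gamma_i)\bigr),\quad \tfrac18q(\kappa,\kappa),\quad q(\gamma_i,\gamma_i)$$
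are free integral coordinates on $\cQ$. Each coordinate vector is the pull-back of a unimodular form of signature zero on $U=\z\{u_1,u_2\}$ along a map $j\colon K\to U$ with $j(\kappa)$ characteristic. For the first three kinds take the hyperbolic plane and, respectively,
$$(\gamma_i,\gamma_k)\mapsto(u_1,u_2),\qquad(\gamma_i,\kappa)\mapsto(u_1,2u_2),\qquad\kappa\mapsto2u_1+2u_2.$$
For the last kind take $\langle1\rangle\oplus\langle-1\rangle$ and $(\gamma_i,\kappa)\mapsto(u_1,u_1+u_2)$. The remaining basis vectors are sent to zero. It suffices to realize each such pair $(U,j)$ by a filling.

The map $M\to B$ is $3$-connected, so $\pi_4(B,M)=H_4(B)/H_4(M)=K^*$. Use surgery below the middle dimension \cite[\S1]{Wa99} to represent the two elements $\gamma\mapsto j(\gamma)\cdot u_i$ of $K^*$ by disjoint framed $3$-spheres in the interior of $M\times[0,1]$. The trace $W$ of these surgeries is a $B$-manifold. The two handles identify $H_4(W)/H_4(M)$ with $U$ as a group, in such a way that $\langle\rho(\gamma),u_i\rangle=j(\gamma)\cdot u_i$. The subgroup $H_4(M)$ lies in the radical.

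We now adjust the intersection form without changing these evaluations. Passing one attaching sphere through the other changes $u_1\cdot u_2$ by $\pm1$. Twisting a framing by the stably trivial clutching class of $TS^4$, or its inverse, changes a self-intersection by $\pm2$. The self-intersections already have the right parity, because $\rho(\kappa)$ reduces to the Wu class and $j(\kappa)$ is characteristic. So we can arrange that the intersection form is the given form on $U$.

Let $N$ be the result of the surgeries on $M\times[0,1]$. It is simply-connected. For either of its ends $M$, the groups $H_*(W,M)$ and $H_*(W,N)$ are concentrated in degree $4$. In that degree the map between them is the adjoint $U\to U^*$ of the intersection form. Hence $N$ is an $h$-cobordism, and $\partial W$ is a mapping torus $T_f$. All classes in $H$ extend over $W$, so $f\in I(M)$, and $W$ is the required filling.
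\end{proof}

\begin{lemma}\label{L}
The forms $q_W$ of fillings of the identity are exactly the elements of $L$.
\end{lemma}

\begin{proof}
Let $Z$ be a closed oriented $8$-manifold of signature zero with a homomorphism $\rho\colon H\to H^2(Z)$. Put
$$D_Z(y)=\langle e^{\rho(y)/2}\hat A(Z),[Z]\rangle.$$
Since $\hat A_2=(p_1^2-4\,\mathrm{sign})/896$, formula \eqref{index} shows that $\phi_{D_Z}$ is evaluation on $[Z]$.

Given a filling $W$ of the identity, let $Z=W\cup(M\times D^2)$, and extend $\rho$ by gluing line bundles. Then $Z$ has signature zero. Also $q_W=q_{D_Z}$, because $\rho(K)$ vanishes on $M\times D^2$. Let $z$ be the Poincar\'e dual of $M\times0$, so that $z^2=0$. The group $H^2(Z,W;\z_2)\cong\z_2$ is generated by the Thom class of $M\times0$. Hence $w_2(Z)\equiv\rho(c)+\epsilon z$ for some $\epsilon\in\{0,1\}$. For $y\in c+2H$ the spin$^c$ index theorem gives
$$D_Z(y)+\tfrac\epsilon2\chi(y)=\langle e^{(\rho(y)+\epsilon z)/2}\hat A(Z),[Z]\rangle\in\z.$$
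Thus $q_W\in L$.

The value $\epsilon=0$ occurs for $W=M\times D^2$. To obtain $\epsilon=1$, give $M\times S^1$ the line bundles pulled back from $M$, and the spin structure on $T(M\times S^1)\oplus\mathcal O(c)$ that does not extend over $M\times D^2$. By Theorem \ref{kreck} this $B$-manifold bounds some $W$, which we take of signature zero. Use the given identifications to glue the line bundles. The relative class $w_2(TZ\oplus\mathcal O(\rho c))\in H^2(Z,W;\z_2)$ is then nonzero, so $w_2(Z)\equiv\rho(c)+z$.

Every element of $\cP^+$ differs from one of these two polynomials $D_Z$ by an element of $\cP$. By Proposition \ref{realize}, this difference can be realized by adding a closed $H$-manifold of signature zero to $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
The subgroup $\mathcal R$ projects onto both factors, and $(f,0)\in\mathcal R$ implies $f=1$ by Theorem \ref{kreck}. So $\mathcal R$ is the graph of a surjective homomorphism $\cQ\to I(M)$. Its kernel is $L$ by Lemma \ref{L}. Suppose $h\in\m(M)$ induces $g\in A(M)$, and $(W,\rho)$ fills $f$. Then $(\deg(g)W,\rho\circ g^{-1})$ fills $hfh^{-1}$, which proves equivariance.
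\end{proof}

\begin{prop}\label{top}
The map $\m(M)\to\pi_0\mathrm{Homeo}(M)$ is onto, and its kernel is generated by the class of $q_0$.
\end{prop}

\begin{proof}
We have $[M,\mathrm{Top}/O]=H^3(M;\z_2)=0$, so every homeomorphism is isotopic to a diffeomorphism \cite{KiSi}.

For the kernel we argue as in \cite[\S4.1]{Hu}. The homotopy groups of $G/O$ vanish in odd degrees up to $7$, so $M\times[0,1]$ has no nontrivial normal invariants relative to the boundary. By the surgery exact sequence and Cerf's theorem \cite{Ce}, a diffeomorphism homotopic to the identity is therefore isotopic to one supported in a disk. Conversely, such diffeomorphisms are topologically isotopic to the identity by the Alexander trick.

They form a cyclic group. A generator is filled by the boundary connected sum of $M\times D^2$ and the $E_8$-plumbing, together with eight copies of $-\mathbb{HP}^2$. The form of this filling is $-q_0$.
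\end{proof}

\subsection{The rank of $I(S(\xi))$}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $S_0$ be the kernel of $Q\colon\Sym^2\Lambda_\q\to\q$, and choose $\omega\in\Sym^2\Lambda_\q$ with $Q(\omega)=1$. By \eqref{bundle},
\begin{equation}\label{K}
K_\q=S_0\oplus\q(e^2-r\omega)\oplus\q\bigl(p-(3\sigma+r)\omega\bigr).
\end{equation}
The rank of $\cQ/L$ is the dimension of the kernel of the multiplication map on $\Sym^2K_\q$. The last two generators in \eqref{K} are algebraically independent over $\Sym\,\Lambda_\q$. So this is the kernel of $\Sym^2S_0\to\Sym^4\Lambda_\q$.

For $n\le2$ we have $\dim S_0\le2$. The map is then injective, since two non-proportional polynomials satisfy no homogeneous quadratic relation.

For $n\geq3$ the map is onto. To see this, take an orthonormal basis $x_i$ of $\Lambda_{\mathbb C}$. Products of two elements $x_ix_j$ with $i\neq j$ give all quartic monomials with exponents at most two. Modulo these, $(x_i^2-x_k^2)x_ix_j$ and $(x_i^2-x_j^2)(x_i^2-x_k^2)$ give $x_i^3x_j$ and $x_i^4$, where $i,j,k$ are distinct. The kernel thus has dimension
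\[\binom{n(n+1)/2}{2}-\binom{n+3}4=\frac{n(n+1)(n+2)(n-3)}{12}.\qedhere\]
\end{proof}

\subsection{Determination of $I(N_r)$}\label{subsec:det}

Let $X=\p^2$, let $s$ generate $\Lambda$, and put $m=r+3$. We take $(b,c)=(0,s)$ for even $r$, and $(b,c)=(s,0)$ for odd $r$. Then $K$ has the basis
$$\alpha=\tfrac14(e^2-rs^2),\qquad\kappa=\tfrac12(p-ms^2).$$
Both elements are fixed by $A(N_r)$. Indeed, $A_\xi$ only changes the signs of $s$ and $e$. For $r=-3$ we have $\kappa=p/2$, and $\alpha$ is the positive definite generator of $K_0\cong\z$. Consequently
\begin{equation}\label{deg}
g\in A(N_r)\text{ acts on }I(N_r)\text{ as multiplication by }\deg g.
\end{equation}

Identify $\cQ$ with $\z^3$ by
$$S(q)=\bigl(q(\alpha,\alpha),\ \tfrac12(q(\alpha,\kappa)-q(\alpha,\alpha)),\ \tfrac18q(\kappa,\kappa)\bigr),$$
so that $S(q_0)=(0,0,1)$. If $D(as+ke)=\sum d_{ij}a^ik^j$, then \eqref{index} gives
\begin{align*}
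q_D(\alpha,\alpha)&=24d_{04}-8rd_{22}+24r^2d_{40},\\
q_D(\alpha,\kappa)&=24rd_{20}-24d_{02}-8md_{22}+48rmd_{40},\\
\tfrac18q_D(\kappa,\kappa)&=28d_{00}+12md_{20}+12m^2d_{40}.
\end{align*}
In particular, only the part of $D$ which is even in both $a$ and $k$ matters.

\medskip\noindent\emph{The case $r=4l$.}
The set $c+2H$ consists of the $as+ke$ with $a$ odd and $k\in\z$. The even polynomial $a\chi/2$ is congruent to $\chi/2$ modulo $\z$ on this set. It is odd in $a$, so it contributes nothing, and $L$ is the image of $\cP$. By Remark \ref{rank2}, the relevant parts of elements of $\cP$ are generated by the following six polynomials.
$$\begin{array}{|l|c|}
\hline
D&S(q_D)\\ \hline
1&(0,0,28)\\
(a^2-1)/8&(0,\,6l,\,6l+1)\\
(a^2-1)(a^2-9)/384&(l^2,\ l(l-1)/2,\ l(l-1)/2)\\
k^2/2&(0,-6,0)\\
k^2(a^2-1)/16&(-2l,0,0)\\
k^2(k^2-1)/24&(1,0,0)\\ \hline
\end{array}$$
The quotient of $\z^3$ by all rows but the third is $\z_6\oplus\z_{\gcd(28,6l+1)}$. The number $\gcd(28,6l+1)=\gcd(7,l-1)$ divides $l(l-1)/2$. Hence
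$$I(N_{4l})\cong\z_{\gcd(6,\,l(l-1)/2)}\oplus\z_{\gcd(7,\,l-1)}.$$

\medskip\noindent\emph{The case $r=4l+1$.}
Now $c+2H$ is given by $a=2x-k$ with $x,k\in\z$, and
$$\chi=\frac{xk(x-k)}2+(l+1)\frac{k^3-k}6.$$
Put $D_1=xk(xk-1)/4+(l+1)k^2(k^2-1)/24$. Then
$$D_1+\frac\chi2=\binom x2\binom{k+1}2+(l+1)\binom{k+2}4,$$
so $\cP^+=\cP+\z D_1$. With the generators of $\cP$ from Remark \ref{rank2}, and the substitution $x=(a+k)/2$, we obtain the following table.
$$\begin{array}{|l|c|}
\hline
D&S(q_D)\\ \hline
1&(0,0,28)\\
k^2&(0,-12,0)\\
xk&(0,-6,0)\\
x^2&(0,\,12l,\,12l+12)\\
k^2(k^2-1)/12&(2,0,0)\\
x(k^3-k)/6&(2,0,0)\\
xk(xk-1)/2&(2-4l,0,0)\\
k(x^3-x)/6&(-2l,0,0)\\
x^2(x^2-1)/12&(2l^2,\ l^2+l,\ l^2+l)\\
D_1&(2-l,0,0)\\ \hline
\end{array}$$
Thus $I(N_{4l+1})$ is the quotient of $\z_{\gcd(2,l)}\oplus\z_6\oplus\z_{\gcd(28,4l+4)}$ by the element $(0,l^2+l,l^2+l)$. Since $l^2+l$ is even, the second component has order dividing $3$. The third has order prime to $3$. So the two components can be divided out separately, and
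$$I(N_{4l+1})\cong\z_{\gcd(2,\,l)}\oplus\z_{\gcd(6,\,l^2+l)}\oplus\z_{\gcd(28,\,4l+4,\,l^2+l)}.$$
This proves Theorem \ref{P2}(2). In both cases $q_0$ generates the last summand.

\section{The extension problem}\label{sec:ext}

Until \S\ref{subsec:non} we take $M=S(\xi)$. Let $\iota$ be the fiberwise antipodal map. It induces $(1,-1)\in A_\xi$.

\subsection{Diffeomorphisms from $h$-cobordisms}

A \emph{bundle $h$-cobordism} $(C,\eta)$ consists of the following data:
\begin{itemize}
\item a smooth $5$-dimensional $h$-cobordism $C$, with both ends identified with $X$;
\item an oriented rank $3$ Euclidean bundle $\eta$ over $C$, identified with $\xi$ over both ends.
\end{itemize}
No condition is imposed on the orientations of the ends. The isomorphism from the cohomology of the lower end to that of the upper end is an element $g(C)\in G_\xi$.

\begin{lemma}\label{exist}
Every $g\in G_\xi$ is induced by a bundle $h$-cobordism.
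\end{lemma}

\begin{proof}
Every isometry between the intersection forms of two closed, oriented, simply-connected smooth $4$-manifolds is induced by a smooth $h$-cobordism \cite{Wa64,Kre01}. Apply this to $X$ and $\epsilon X$, where $g^*Q=\epsilon Q$. Pull $\xi$ back along a retraction onto the lower end. On the upper end the bundle has invariants $(gw,\epsilon r)=(w,r)$, so it is isomorphic to $\xi$.
\end{proof}

The sphere bundle $S(\eta)$ is a simply-connected $7$-dimensional $h$-cobordism from $M$ to $M$. A product structure relative to the lower end determines a diffeomorphism of $M$ at the upper end. By Cerf's theorem \cite{Ce}, its isotopy class $f(C,\eta)$ does not depend on the product structure. This class has three properties.
\begin{enumerate}
\item[(i)] It induces $(g(C),1)\in A_\xi$, and stacking bundle $h$-cobordisms corresponds to composition.
\item[(ii)] It commutes with $[\iota]$, because $\iota$ extends over $S(\eta)$.
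\item[(iii)] Its mapping torus is the sphere bundle of $(Y,\eta)$, the closed $5$-manifold with bundle obtained by identifying the two ends of $(C,\eta)$.
\end{enumerate}
The class $f(C,\eta)$ may depend on more than $g(C)$. We remove this dependence next.

\subsection{A normalization}

Let $\eta$ be an oriented rank $3$ bundle over a closed $5$-manifold $Y$, and suppose the stable bundle $TY-\eta$ has a $\mathrm{Pin}^-$ structure. The zero set $F$ of a transverse section of $\eta$ is a surface with stable tangent bundle $(TY-\eta)|_F$. We get a bordism invariant
$$\Br(Y,\eta)=[F]\in\Omega_2^{\mathrm{Pin}^-}\cong\z_8,$$
which may depend on the $\mathrm{Pin}^-$ structure. The orientable surfaces form the subgroup $\Omega_2^{\mathrm{Spin}}=\{0,4\}$; see \cite{KT}.

\begin{lemma}\label{S5}
For the nontrivial rank $3$ bundle $\eta_0$ over $S^5$ we have $\Br(S^5,\eta_0)=4$.
\end{lemma}

\begin{proof}
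Choose a section which is a constant unit vector over one hemisphere. Over the other it is a map $(D^5,S^4)\to(D^3,S^2)$. Its boundary is the image of the clutching class under the isomorphism $\pi_4(SO(3))\cong\pi_4(S^2)$. The framed zero set represents the suspension of this class, which is the nonzero element of $\pi_2^s\cong\Omega^{\mathrm{Spin}}_2$.
\end{proof}

Let $(Y,\eta)$ be obtained by closing up a bundle $h$-cobordism. The restriction $H^2(Y;\z_2)\to H^2(X;\z_2)$ is injective, because $X$ is simply-connected. If $w=w_2(X)$, the obstruction $w_2+w_1^2$ of $TY-\eta$ therefore vanishes, and $\mathrm{Pin}^-$ structures exist. In this case we call $(C,\eta)$ \emph{admissible} if $\Br(Y,\eta)=0$ for \emph{some} $\mathrm{Pin}^-$ structure. If $w\neq w_2(X)$, we call every bundle $h$-cobordism admissible.

\begin{lemma}\label{adm}
A stack of two admissible bundle $h$-cobordisms is admissible. Every $g\in G_\xi$ is induced by an admissible bundle $h$-cobordism.
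\end{lemma}

\begin{proof}
By Lemma \ref{exist} we may assume $w=w_2(X)$. Let $Y$, $Y'$ and $Y''$ be the closed manifolds associated with two bundle $h$-cobordisms and their stack. Attach $X\times[-1,1]\times[0,1]$ to $(Y\sqcup Y')\times[0,1]$ along bicollars of $X$ in $Y\times1$ and $Y'\times 1$. This gives a bordism from $Y\sqcup Y'$ to $Y''$. The bundles extend over it. Any $\mathrm{Pin}^-$ structures extend as well, since their restrictions to $X$ are isomorphic. This proves the first assertion.

Now take $(C,\eta)$ inducing $g$, and any $\mathrm{Pin}^-$ structure. We claim that $F$ can be chosen orientable. If $g$ preserves $Q$, then $Y$ is orientable, and so is $F$. If $g$ reverses $Q$, then $\sigma=r=0$. In that case $Q$ is a sum of hyperbolic planes or of copies of $\langle1\rangle\oplus\langle-1\rangle$, so it has a characteristic vector $b$ of square zero. By \cite{DW}, $\xi\cong\mathcal O(b)\oplus\mathbb R$. Hence we can choose a section of $\eta$ with no zeros on $X$. Then $F$ lies in the interior of the orientable manifold $C$, which proves the claim.

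It follows that $\Br(Y,\eta)\in\{0,4\}$. If the value is $4$, take the connected sum with $(S^5,\eta_0)$ in the interior of $C$. This leaves $g$ unchanged, and the result is admissible by Lemma \ref{S5}.
\end{proof}

\begin{prop}\label{trivial}
If $(C,\eta)$ is admissible and $g(C)=1$, then $f(C,\eta)=1$.
\end{prop}

\begin{proof}
By (i), $f=f(C,\eta)$ lies in $I(M)$. The manifold $Y$ is orientable, and $H^2(Y)=\Lambda$. So $\eta$ is associated to a $U(2)$-bundle $E$ over $Y$ with $c_1(E)=b$. These data define a map from $Y$ to the homotopy fiber product
$$B'=K(\Lambda^*,2)\times_{K(\z,2)}BU(2),$$
formed using $b$ and $c_1$.

Choose an oriented bundle $\zeta$ over $B'$ with $w_2(\zeta)=w_2(X)\in\Lambda/2\Lambda$, as follows. If $w\ne w_2(X)$, take a complex line bundle. If $w=w_2(X)$, take the rank $3$ bundle associated to the universal $U(2)$-bundle. Give $TY-\zeta$ a spin structure. In the second case, use admissibility to choose one with $\Br(Y,\eta)=0$.

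We claim that $[Y]=0$ in the twisted bordism group $\Omega^{\mathrm{Spin}}_5(B';\zeta)$. By Lemma \ref{omega5}, this group is zero in the first case and has order at most two in the second. In the second case $\Br$ is a nonzero homomorphism on it, by Lemma \ref{S5}, and so is injective. This proves the claim.

Hence $Y$ bounds an oriented $6$-manifold $Z$ over $B'$, and $w_2(Z)$ is the image of $w_2(X)$. Let $W=\p(E)\to Z$ be the projectivization of the extended bundle. By (iii) and \eqref{bundle}, $W$ is an $H$-manifold with boundary $T_f$. Its signature is zero, because the fiberwise antipodal map reverses its orientation. So $W$ is a filling of $f$.

Let $\gamma\in K$. By \eqref{K} and \eqref{bundle}, the rational class $\rho(\gamma)$ is pulled back from a class in $H^4(Z;\q)$. That class vanishes on $Y$, because $\rho(\gamma)$ vanishes on $T_f$ and $H^*(Y)\to H^*(T_f)$ is injective. Thus $\rho(\gamma)$ has a relative lift pulled back from $H^4(Z,Y;\q)$. The product of two such lifts comes from $H^8(Z,Y;\q)=0$. Therefore $q_W=0$, and $f=1$ by Theorem \ref{kreck}.
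\end{proof}

\subsection{The splitting}

\begin{lemma}\label{two}
If $M$ satisfies $(*)$, the class $\varepsilon\in H^2(A(M);I(M))$ of \eqref{ext} satisfies $2\varepsilon=0$.
\end{lemma}

\begin{proof}
The central element $-1\in A(M)$ acts trivially on $K$ and has degree $-1$. By Theorem \ref{torelli} it acts as $-1$ on $I(M)$. But a central element acts as the identity on group cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (4)]
Let $\Gamma\subset\m(M)$ be the set of classes $f(C,\eta)$ with $(C,\eta)$ admissible. By Lemma \ref{adm}, $\Gamma$ is closed under composition and maps onto $G_\xi$. Suppose $f,f'\in\Gamma$ both lie over $g$, and choose $h\in\Gamma$ over $g^{-1}$. Proposition \ref{trivial} gives $fh=1=f'h$, so $f=f'$. Hence $\Gamma$ is a subgroup which maps isomorphically onto $G_\xi$. By (ii), the subgroup $\Gamma\times\langle[\iota]\rangle$ splits \eqref{ext} over $A_\xi$.

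If $A(M)=A_\xi$, this is the required splitting. In case (c) of Proposition \ref{A} we replace $\xi$ by $\xi'$. In cases (a) and (b), $\varepsilon$ restricts to zero on a subgroup of index $3$. The transfer gives $3\varepsilon=0$, and then $\varepsilon=0$ by Lemma \ref{two}.

So \eqref{ext} always splits, and a splitting restricts to one over $A^+(M)$. Part (1) now follows from Theorem \ref{torelli}, and part (4) from Proposition \ref{top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{P2}]
Part (2) was proved in \S\ref{subsec:det}. Proposition \ref{A} gives $A(N_r)=A_r^+\times\{\pm1\}$, so part (1) follows from Theorem \ref{main}(1) and \eqref{deg}. Part (3) follows from Theorem \ref{main}(4), since $q_0$ generates the last summand.
\end{proof}

\subsection{A non-split extension}\label{subsec:non}

The obstruction used here is a cohomological form of the distinction between involutions of even and odd type on a spin manifold \cite{AB}.

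\begin{proof}[Proof of Theorem \ref{nonsplit}]
The first assertion is Lemma \ref{two}. For the second, let $H$ have basis $x_{ij}$, $1\le i,j\le3$. Call three basis elements a \emph{transversal} if they lie in distinct rows and distinct columns. Let $\mu$ be the symmetric trilinear form which equals $1$ on transversals and $0$ on all other triples of basis elements.

By \cite[Theorem 5]{Wa66}, a triple $(H,\mu,p_1)$ is realized by a simply-connected spin $6$-manifold with free homology and $H^3=0$, provided that
$$\mu(x,x,y)\equiv\mu(x,y,y)\pmod 2,\qquad p_1(x)\equiv4\mu(x,x,x)\pmod{24}.$$
Here $\mu(x,x,y)$ is even and $\mu(x,x,x)$ is divisible by $6$, so there is such a manifold $M$ with $p_1=0$. In its cohomology, the product of two basis elements in a common row or column is zero. For $i\ne k$ and $j\neq l$, the product $x_{ij}x_{kl}=x_{il}x_{kj}$ is the dual basis element of the entry completing the transversal. In particular $(*)$ holds.

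Let $g\in A^+(M)$ change the signs of $x_{12},x_{13},x_{21},x_{31}$ and fix the other basis elements. Suppose $g$ lifts to an element of order two in $\m(M)$. Then there is a smooth bundle $M\to E\to\mathbb{RP}^2$ with monodromy $g$ on cohomology. Let $\tau\in H^1(E;\z_2)$ be pulled back from the generator on the base.

By the Serre spectral sequence, each $x_{ij}$ extends to an integral class on $E$, with coefficients twisted by $\tau$ if $g$ changes its sign. From now on $x_{ij}$ denotes the reduction of this class modulo $2$. Then $Sq^1x_{ij}=\tau x_{ij}$ in the twisted cases, and $Sq^1x_{ij}=0$ otherwise.

By Leray--Hirsch, a class in $H^4(E;\z_2)$ that vanishes on the fiber is divisible by $\tau^2$. The product of two such classes is therefore zero. This gives
\begin{align*}
0&=(x_{11}x_{22}+x_{12}x_{21})(x_{11}x_{33}+x_{13}x_{31})\\
&=x_{11}^2x_{22}x_{33}+(x_{11}x_{13})(x_{22}x_{31})+(x_{11}x_{21})(x_{12}x_{33})+(x_{12}x_{13})(x_{21}x_{31}).
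\end{align*}
For the same reason the last term is zero, and
$$(x_{11}x_{13})(x_{22}x_{31})=(x_{11}x_{13})(x_{21}x_{32})=(x_{11}x_{21})(x_{13}x_{32})=(x_{11}x_{21})(x_{12}x_{33}).$$
Hence $x_{11}^2x_{22}x_{33}=0$. This calculation uses only relations on the fiber, so rows and columns may be permuted in it. Thus $x^2yz=0$ for every transversal $x,y,z$.

Put $\theta_1=x_{11}x_{22}x_{33}$ and $\theta_2=x_{12}x_{21}x_{33}$. Both restrict to the generator of $H^6(M;\z_2)$, so $\tau^2\theta_1=\tau^2\theta_2\neq0$. The Cartan formula now gives
$$Sq^2\theta_1=0,\qquad Sq^2\theta_2=\tau^2\theta_2\ne0.$$
On the other hand, the Wu class $v_2(E)$ vanishes on the spin fiber, so it equals $0$ or $\tau^2$. Therefore $Sq^2\theta_1=v_2\theta_1=v_2\theta_2=Sq^2\theta_2$, a contradiction.
\end{proof}

\section{Appendix}

We prove the two bordism statements used above. The first is a statement of Hattori--Stong type; compare the descriptions of the characteristic numbers in \cite{Hu,HL}. For a polynomial $P$ on $H_\q$ write $\bar P(y)=P(-y)$. Let $F_d$ be the group of polynomials of degree at most $d$ which are integer-valued on $c+2H$.

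\begin{lemma}\label{poly}
$\cP=\z+\{P+\bar P\ |\ P\in F_5\}$.
\end{lemma}

\begin{proof}
The right side is clearly contained in $\cP$. Choose a basis of $H$, and change $c$ modulo $2H$ so that its coordinates $c_i$ lie in $\{0,1\}$. Write $y=c+2x$. Then $y\mapsto-y$ becomes $x_i\mapsto-x_i-c_i$. In the $i$-th variable put
$$\beta_j=\binom{x_i+\lfloor(j+c_i)/2\rfloor}{j},\qquad\beta_{-1}=0.$$
Products of these polynomials, one in each variable and of total degree at most $d$, form a basis of $F_d$. We have
\begin{equation}\label{bar}
(-1)^j\bar\beta_j=\begin{cases}\beta_j&\text{if $j+c_i$ is odd},\\ \beta_j-\beta_{j-1}&\text{if $j+c_i$ is even}.\end{cases}
\end{equation}

The map $P\mapsto P-(-1)^d\bar P$ induces
$$\partial\colon(F_d/F_{d-1})\otimes\z_2\to(F_{d-1}/F_{d-2})\otimes\z_2.$$
By \eqref{bar}, this is the tensor product of the one-variable complexes $\beta_j\mapsto(j+c_i+1)\beta_{j-1}$. Each of these is exact in positive degrees, so their tensor product is too.

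Let $D\in F_d$ be even, with $d\in\{2,4\}$. Then $\partial D=0$, so there are $P\in F_{d+1}$ and $P'\in F_d$ with $D\equiv P+\bar P+2P'$ modulo $F_{d-1}$. Also $2P'\equiv P'+\bar P'$ modulo $F_{d-1}$. The difference $D-(P+P')-\overline{(P+P')}$ is thus an even element of $F_{d-1}$, and lies in $F_{d-2}$. Applying this for $d=4$ and then for $d=2$ leaves an integer.
\end{proof}

\begin{rmk}\label{rank2}
Put $\beta^\pm=\beta\pm\bar\beta$. For a product $P=\beta_i\beta'_j$ in two variables we have
$$P+\bar P=\tfrac12\bigl(\beta_i^+\beta_j'^+ +\beta_i^-\beta_j'^-\bigr).$$
For a variable $k$ with $c_i=0$ and $j=0,\dots,4$, formula \eqref{bar} gives
\begin{align*}
\beta_j^+&=2,\ 0,\ k^2,\ 0,\ k^2(k^2-1)/12,\\
\beta^-_j&=0,\ 2k,\ k,\ (k^3-k)/3,\ (k^3-k)/6,
\end{align*}
and $\beta_5^+=0$. For a variable with $c_i=1$ put $a=2x_i+1$. Then $\beta^+_{2j}=2\beta^+_{2j+1}$, and
$$\beta_1^+=1,\qquad \beta_3^+=(a^2-1)/8,\qquad\beta_5^+=(a^2-1)(a^2-9)/384.$$
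Taking the products of total degree at most $5$ gives the generators listed in \S\ref{subsec:det}.
\end{rmk}

\begin{prop}\label{realize}
Every $D\in\cP$ equals $D_Z$ for a closed $8$-dimensional $H$-manifold $Z$ of signature zero.
\end{prop}

\begin{proof}
There are spin $8$-manifolds with $(\hat A,\mathrm{sign})=(1,0)$ and $(0,1)$, namely a Bott manifold and $\mathbb{HP}^2$. Taken with $\rho=0$, they realize the constants and allow us to correct the signature. By Lemma \ref{poly} it remains to realize $P+\bar P$ for the elements $P=\prod_i\binom{x_i+j_i}{j_i}$ with $\sum j_i\le5$, which form a basis of $F_5$.

Let $N=\prod_i\p^{j_i}\times\p^{5-\sum j_i}$. Let $\rho$ send the $i$-th basis vector of $H$ to the $i$-th hyperplane class, and put $\ell=c_1(N)-\rho(c)$. The Riemann--Roch theorem gives
$$P(y)=\langle e^{(\rho(y)+\ell)/2}\hat A(N),[N]\rangle.$$
Let $Z\subset N$ be an oriented submanifold dual to $\ell$. Then $w_2(Z)\equiv\rho(c)$. Since $N$ has odd complex dimension,
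\[\langle e^{\rho(y)/2}\hat A(Z),[Z]\rangle=\langle e^{\rho(y)/2}(e^{\ell/2}-e^{-\ell/2})\hat A(N),[N]\rangle=P(y)+P(-y).\qedhere\]
\end{proof}

Finally, let $B'$ and $\zeta$ be as in the proof of Proposition \ref{trivial}. The group $\Omega_5^{\mathrm{Spin}}(B';\zeta)$ consists of bordism classes of maps $Y^5\to B'$ with a spin structure on $TY-\zeta$.

\begin{lemma}\label{omega5}
The group $\Omega_5^{\mathrm{Spin}}(B';\zeta)$ is zero if $w\neq w_2(X)$, and has order at most two if $w=w_2(X)$.
\end{lemma}

\begin{proof}
The ring $H^*(B')=(\Sym\,\Lambda)[c_2]$ is free and concentrated in even degrees. So the only term of total degree $5$ in the Atiyah--Hirzebruch spectral sequence is $E^2_{4,1}=H_4(B';\z_2)$. The incoming and outgoing differentials $d^2$ are dual to $\Delta=Sq^2+w_2(\zeta)$, the incoming one after reduction modulo $2$ \cite{Te}. Hence $E^3_{4,1}$ is dual to the cohomology of $\Delta$ in degree $4$.

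On the subring $\z_2[x_1,\dots,x_n]$ generated by $\Lambda$, the operator $\Delta$ gives a tensor product of complexes of the form $x^j\mapsto jx^{j+1}$ or $x^j\mapsto(j+1)x^{j+1}$. It is therefore exact in positive degrees. The remaining generator in degree $4$ satisfies $\Delta c_2=(w+w_2(X))c_2$, because $Sq^2c_2=c_1c_2$. Thus $E^3_{4,1}$ is zero if $w\ne w_2(X)$, and is $\z_2$ otherwise.
\end{proof}

\end{document}
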